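\documentclass{amsart}

\usepackage{amssymb,mathtools,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Arn}{Arn}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
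\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}

\title{Fujita's Very Ampleness Conjecture beyond Projective Bundles over Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calM$ be an ample line bundle on a smooth complex projective $n$-fold $X$. We show that very ampleness of $\omega_X\otimes\calM$ can be tested on the subschemes supported where the Seshadri constant of $\calM$ is at most $n+1$. Hence the mixed form of Fujita's very ampleness conjecture holds whenever the Seshadri constants are at least $1$ outside a finite set. This contains Dao's theorem on projective bundles over curves. We also prove the conjecture for projective bundles over an arbitrary surface in two cases: for all polarizations if one quotient of the bundle computes its minimal slope on every curve, and for all bundles if the normalized volume of the polarization exceeds an absolute constant.
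\end{abstract}

\maketitle

\section{Introduction}

Dao \cite{Dao} recently proved that $\omega_X\otimes\calL_1\otimes\dots\otimes\calL_k$ is very ample when $X$ is an $n$-dimensional projective bundle over a curve, the $\calL_i$ are ample, and $k\geq n+2$. We extend this theorem, with the same bound, in two ways. The first replaces the bundle structure by a condition on Seshadri constants that is allowed to fail at finitely many points. The second replaces the base curve by a surface. Both concern the second half of the following conjecture \cite{Fuj87}.

\begin{conjecture}[Fujita]\label{conj}
Let $\calL$ be an ample line bundle on a smooth complex projective $n$-fold $X$. Then $\omega_X\otimes\calL^{k}$ is globally generated for $k\geq n+1$ and very ample for $k\geq n+2$.
\end{conjecture}

A proof of the first half has been announced in \cite{OAI}. Classical cases of the second half include surfaces \cite{Rei88}, abelian varieties, smooth toric varieties, and globally generated $\calL$. For projective bundles, global generation was studied by Chen, K\"uronya, Mustopa, and Stix \cite{CKMS} over curves and abelian varieties, and by Laface \cite{Laf} for toric vector bundles. Dao's argument for very ampleness rests on Serre duality on the base curve.

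Seshadri constants entered the subject through Demailly \cite{Dem92}, who showed that $\omega_X\otimes\calM$ is very ample if $\eps(\calM;x)>2n$ at every point $x$. Miranda's examples \cite[\S5.2]{Laz} show that Seshadri constants can be arbitrarily small at special points, already on surfaces. The task in this note is to separate tangent vectors at such points too.

Several of our tools are borrowed. Averaging over a basis of sections, and choosing a basis adapted to two filtrations, are familiar from Diophantine approximation and K-stability \cite{CZ04,BJ20,AZ22}. Bases, leading exponents, and semicontinuity of thresholds are also central in \cite{OAI}. The integrality behind \eqref{eq:integrality} is used in \cite{CKMS,Dao}. The new ingredient is the quadratic form of Lemma~\ref{lem:norm}. It is anisotropic along a given valuation but splits near a given subscheme of length two. This lets us impose singularities along that subscheme at the cost of a single point.

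\subsection{Main Theorems}

All varieties are irreducible and defined over $\CC$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n\geq2$, let $\calM$ be an ample line bundle, and consider the Zariski closed set
\[
\Sigma:=\{x\in X:\eps(\calM;x)\leq n+1\}.
\]
Then $\omega_X\otimes\calM$ is very ample if and only if its restriction to every closed subscheme supported in $\Sigma$ is very ample.

In particular, let $\calL_1,\dots,\calL_k$ be ample line bundles with $\eps(\calL_i;x)\geq1$ for all $x$ outside a countable set. If $k\geq n+2$, then $\omega_X\otimes\calL_1\otimes\dots\otimes\calL_k$ is very ample.
\end{theorem}

The hypothesis of the last assertion holds on projective bundles over curves, as we check in \S\ref{ss:proof2}. It holds on all surfaces by Ein and Lazarsfeld \cite{EL93}. It also holds on abelian varieties and for globally generated ample line bundles \cite[Chapter 5]{Laz}, hence on toric varieties. So Theorem~\ref{thm:main} contains all the cases of very ampleness in Conjecture~\ref{conj} mentioned above.

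\begin{definition}
Let $\calE$ be a vector bundle on a projective variety $S$. A nonzero quotient bundle $\calQ$ of $\calE$ is a \textbf{minimal quotient} if $\mu_{\min}(f^*\calE)=\mu(f^*\calQ)$ for every morphism $f$ from a smooth projective curve to $S$.
\end{definition}

Every bundle on a curve has a minimal quotient, namely its last Harder--Narasimhan quotient. On a surface, examples are pullbacks of bundles from curves, the curve semistable bundles of \cite{CKMS}, and tensor products of these.

\begin{theorem}\label{thm:bundles}
There is an absolute constant $c$ with the following property. Let $S$ be a smooth projective curve or surface, $\calE$ a vector bundle of rank $r\geq2$ on $S$, and $X=\PP_S(\calE)$, of dimension $n$. Let $\calM=\calL_1\otimes\dots\otimes\calL_k$ with the $\calL_i$ ample and $k\geq n+2$. Then $\omega_X\otimes\calM$ is very ample in each of the following cases:
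\begin{enumerate}
\item[(i)] $\calE$ has a minimal quotient;
\item[(ii)] $c_1(\calM)^n\geq c\,a^n$, where $a$ is the degree of $\calM$ on a line in a fibre.
\end{enumerate}
\end{theorem}

For instance, $\omega_X\otimes\calO_X(n+2)$ is very ample for every ample bundle $\calE$, of any rank $r\geq 2$ on any surface, with $c_1(\calE)^2-c_2(\calE)\geq c$.

\begin{remark}
The example $\calM=\calO_{\PP^n}(n+1)$ shows that the inequality defining $\Sigma$ cannot be made strict. In Theorem~\ref{thm:bundles}, Seshadri constants can be arbitrarily small along a whole fibre, as on the product of a Miranda surface with $\PP^{r-1}$. We do not prove Conjecture~\ref{conj} in general. Even for projective bundles over surfaces, we do not settle the case where both (i) and (ii) fail.
\end{remark}

\subsection{Notation and preliminaries}

Projective bundles parametrize one-dimensional quotients. We write $\mu$ and $\mu_{\min}$ for the slope and the minimal slope of a bundle on a smooth curve, and use that $\mu_{\min}(\Sym^N\calE)=N\mu_{\min}(\calE)$. For $\Omega\subseteq\RR^q$, we let $\Vol(\Omega)$ be $q!$ times the Lebesgue measure. The sum of the coordinates of a vector $u$ is $|u|$.

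The \textbf{Seshadri constant} $\eps(\calM;x)$ is the infimum of $(\calM\cdot\Gamma)/\mult_x\Gamma$ over curves $\Gamma$ through $x$. It is superadditive in $\calM$. For ample $\calM$ it equals $\lim s_m/m$, where $s_m$ is the largest order of jets at $x$ separated by $\calM^m$ \cite[Theorem 5.1.17]{Laz}. For rational $b>0$ the set $\{x:\eps(\calM;x)>b\}$ is Zariski open, because ampleness is open in the family of one-point blow-ups of $X$.

A \textbf{valuation} will mean $v=\ord_F$ for a prime divisor $F$ on a smooth birational model. Its log discrepancy is $A(v)$, and its centre is the closed image of $F$. For a curve $\Gamma$ in a smooth variety and a nonzero section $g$ of a line bundle, set
\[
\Arn_\Gamma(g):=\sup\{v(g)/A(v):\text{the centre of $v$ contains }\Gamma\}.
\]
This is the reciprocal of the log canonical threshold at the generic point of $\Gamma$, and it is subadditive under products. Suppose that $Y=\{t=0\}\supsetneq\Gamma$ is a divisor that is smooth at this generic point, and that $g=t^jg'$ with $g'|_Y\neq0$. Inversion of adjunction \cite[Theorem 5.50]{KM98} gives
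\begin{equation}\label{eq:adjunction}
\Arn_\Gamma(g)\leq\max\{j,\Arn_\Gamma(g'|_Y)\}.
\end{equation}

An \textbf{order function} on a finite-dimensional vector space is a map $o$ from the nonzero vectors to a totally ordered set such that each $\{o\geq e\}\cup\{0\}$ is a subspace. A basis is \textbf{adapted} to $o$ if each of these subspaces is spanned by members of the basis. Any two order functions have a common adapted basis. The $i$th smallest value of $o$ on an arbitrary basis is at most its $i$th smallest value on an adapted basis.

Given local analytic coordinates at a point of $X$ and a monomial order, the \textbf{leading exponent} $\nu(g)\in\ZZ_{\geq0}^n$ of a section is the smallest exponent in its Taylor series. It is additive under products. Suppose that $\calM$ is ample and that $\nu$ maps $\CC(X)^*$ onto $\ZZ^n$. The \textbf{Okounkov body} $\Delta(\calM)$ is the closure of the set of all $\nu(g)/m$ with $0\neq g\in H^0(X,\calM^m)$ and $m\geq1$. It is a convex body with $\Vol(\Delta(\calM))=c_1(\calM)^n$, and all but $o(m^n)$ lattice points of $m\Delta(\calM)$ are leading exponents of sections of $\calM^m$ \cite{LM09,KK12}.

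Finally, let $\frb_\bullet$ be a graded sequence of ideals on $X$, not all zero, and put $v(\frb_\bullet):=\inf_d v(\frb_d)/d$. The asymptotic multiplier ideal $\calJ(\lambda\cdot\frb_\bullet)$ equals $\calJ(\frb_d^{\lambda/d})$ for sufficiently divisible $d$. The following fact is standard; compare \cite{JM12}.

\begin{lemma}\label{lem:multiplier}
Suppose that $v(\frb_\bullet)\leq A(v)$ for every valuation whose centre contains the curve $\Gamma$. If $0<\lambda<1$, then $\calJ(\lambda\cdot\frb_\bullet)$ does not vanish along $\Gamma$.
\end{lemma}

\begin{proof}
Suppose it does. Fix a positive integer $l$ with $1/\lambda-1/l>1$, and take $d$ sufficiently divisible. Some $v$ with centre containing $\Gamma$ satisfies $v(\frb_d)\geq dA(v)/\lambda$. Hence $v(\calJ(l\cdot\frb_\bullet))\geq(l/\lambda-1)A(v)$. Subadditivity gives $\frb_{lp}\subseteq\calJ(l\cdot\frb_\bullet)^p$ for all $p\geq1$ \cite[\S11.2]{Laz}. Therefore $v(\frb_\bullet)\geq(1/\lambda-1/l)A(v)>A(v)$, a contradiction.
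\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section $X$ is any smooth projective variety of dimension $n\geq2$, and $\calM$ is ample.

\begin{definition}
Let $V>0$. A curve $\Gamma\subseteq X$ is \textbf{$V$-admissible} if the following holds for every valuation $v$ whose centre contains $\Gamma$ and every $\eta>0$. There are arbitrarily large $m$ for which a $v$-adapted basis of $H^0(X,\calM^m)$ has a subset of at least $(V-\eta)m^n/n!$ members on which the mean value of $v$ is at most $(1+\eta)mA(v)$.
\end{definition}

\subsection{Two Lemmas}

\begin{lemma}\label{lem:exponent}
Let $x_1,\dots,x_n$ be analytic coordinates at a smooth point of a curve $\Gamma$, in which $\Gamma$ is the $x_n$-axis. Fix a monomial order.
\begin{enumerate}
\item[(i)] We have $\Arn_\Gamma(g)\leq\max_{i<n}\nu_i(g)$. This does not require $X$ to be projective.
\item[(ii)] Suppose that $\nu$ maps $\CC(X)^*$ onto $\ZZ^n$. Let $\Omega\subseteq\Delta(\calM)$ be a Jordan measurable set with $\Vol(\Omega)\geq V$ such that the first $n-1$ coordinates of its barycentre are at most $1$. Then $\Gamma$ is $V$-admissible.
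\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=\nu(g)$. Only finitely many exponents of $g$ are coordinatewise minimal, so there are positive weights $p_i$ for which $\beta$ is the unique exponent of $g$ of least weight. As $\lambda\to0^+$, the functions
\[
\lambda^{-\langle p,\beta\rangle}g(\lambda^{p_1}x_1,\dots,\lambda^{p_n}x_n)
\]
converge uniformly on compact sets to a nonzero multiple of $x^\beta$. The threshold of $x^\beta$ at $(0,\dots,0,1)$ is $1/\max_{i<n}\beta_i$. The threshold of each displayed function at that point is the threshold of $g$ at a point of $\Gamma$, so it is at most $1/\Arn_\Gamma(g)$. Thresholds are lower semicontinuous under uniform convergence \cite[Theorem 0.2]{DK01}, and (i) follows.

For (ii), take a basis of $H^0(X,\calM^m)$ adapted to both $v$ and $\nu$. Each leading exponent occurs exactly once on it. Select the members with leading exponent in $m\Omega$. Their number is $R=(\Vol(\Omega)+o(1))m^n/n!$, and their product $g$ has $\nu_i(g)\leq(1+o(1))mR$ for $i<n$. By (i), $v(g)\leq(1+o(1))mRA(v)$.
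\end{proof}

\begin{lemma}\label{lem:norm}
Let $v=\ord_F$ have a centre of positive dimension. Suppose that $\calM^q$ is very ample, and let $b_0,b_1$ be general sections of it. For $f,g\in H^0(X,\calM^m)$, put
\[
\Nm(f,g):=b_0f^2-b_1g^2\in H^0(X,\calM^{2m+q}).
\]
Then $v(\Nm(f,g))=2\min\{v(f),v(g)\}$ for all $m,f,g$.
\end{lemma}

\begin{proof}
We may take $F$ smooth and projective. The pullback of $|\calM^q|$ to $F$ is base point free, and it is nontrivial because $F$ is not contracted to a point. By Bertini's theorem, $b_0$ and $b_1$ cut out nonzero reduced divisors on $F$ with no common component. So $v(b_0)=v(b_1)=0$, and $(b_1/b_0)|_F$ is not a square in $\CC(F)$. If the formula failed, we would have $v(f)=v(g)<\infty$ and $(b_1/b_0)|_F=((f/g)|_F)^2$.
\end{proof}

\subsection{A Numerical Estimate}

\begin{proposition}\label{prop:criterion}
Let $V>(n+1)^n$ and let $Z\subseteq X$ be a subscheme of length two. There is a closed subscheme $T\supseteq Z$, containing no $V$-admissible curve, such that
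\[
H^0(X,\omega_X\otimes\calM)\to H^0(T,(\omega_X\otimes\calM)|_T)
\]
is surjective.
\end{proposition}

\begin{proof}
If no curve is $V$-admissible, take $T=X$. Otherwise, let $\calI$ be the ideal of $Z$ and fix a rational $\rho$ with $1<\rho<V^{1/n}/(n+1)$. Let $\frb_d$ be the base ideal of the linear system
\[
H^0(X,\calM^d\otimes\calI^{\lceil\rho nd\rceil})\subseteq H^0(X,\calM^d).
\]
These ideals form a graded sequence. We claim that $v(\frb_\bullet)\leq A(v)$ whenever the centre of $v$ contains a $V$-admissible curve.

Fix such a $v$, and choose $b_0,b_1$ as in Lemma~\ref{lem:norm}, both nonzero at the points of $Z$. Along a suitable sequence $m\to\infty$ there are integers $R=(V+o(1))m^n/n!$ such that the $R$ smallest values of $v$ on an adapted basis of $H^0(X,\calM^m)$ have mean at most $(1+o(1))mA(v)$. Put $H:=H^0(X,\calM^m)^{\oplus2}$ and $v(f,g):=\min\{v(f),v(g)\}$. Two copies of an adapted basis form an adapted basis of $H$. So \emph{every} basis of $H$ has $2R$ members $\sigma_1,\dots,\sigma_{2R}$ with
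\begin{equation}\label{eq:upper}
\sum_i v(\sigma_i)\leq2Rm(1+o(1))A(v).
\end{equation}

Near each point of $Z$, trivialize $\calM$ and choose analytic square roots of $b_0$ and $b_1$. For $\sigma=(f,g)$ we then have
\[
\Nm(\sigma)=\sigma_+\sigma_-,\qquad\sigma_\pm:=\sqrt{b_0}\,f\pm\sqrt{b_1}\,g.
\]
Let $o_\pm(\sigma)$ be the largest $e$ such that $\sigma_\pm\in\calI^e$ at every point of $Z$. It is finite for $\sigma\neq0$, since $\Nm(\sigma)\neq0$. Thus $o_+$ and $o_-$ are order functions on $H$. We take the $\sigma_i$ from a basis adapted to both.

As $Z$ is a local complete intersection of length two, $\calO_X/\calI^e$ has length $2\binom{e+n-1}{n}$. For either sign, at most this many members of the basis have $o_\pm<e$. Hence
\begin{equation}\label{eq:lower}
\sum_i o_\pm(\sigma_i)\geq\sum_{e\geq1}\max\left\{0,\,2R-2\binom{e+n-1}{n}\right\}
=2Rm\left(\frac{n}{n+1}V^{1/n}+o(1)\right).
\end{equation}
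The product $s:=\prod_i\Nm(\sigma_i)$ is a nonzero section of $\calM^d$, where $d=2R(2m+q)$. Adding \eqref{eq:lower} for the two signs shows that $s$ lies in $\calM^d\otimes\calI^{\lceil\rho nd\rceil}$ for large $m$. By Lemma~\ref{lem:norm} and \eqref{eq:upper}, $v(s)\leq(1+o(1))dA(v)$. This proves the claim.

Let $T$ be defined by $\calJ:=\calJ(\rho^{-1}\cdot\frb_\bullet)$. By Lemma~\ref{lem:multiplier}, $T$ contains no $V$-admissible curve. Skoda's theorem gives $\calJ\subseteq\calJ(\calI^n)\subseteq\calI$ \cite[\S9.6]{Laz}, so $Z\subseteq T$. Finally, $\calM^d\otimes\frb_d$ is globally generated and $\rho^{-1}<1$. So Nadel vanishing \cite[\S9.4]{Laz} gives $H^1(X,\omega_X\otimes\calM\otimes\calJ)=0$.
\end{proof}

\subsection{Proof of the Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the ``if'' direction needs an argument. The open sets $\{\eps(\calM;x)>b\}$, for rational $b>n+1$, increase to $X\setminus\Sigma$ as $b$ decreases. Since $X$ is Noetherian, one of them equals $X\setminus\Sigma$. Fix that $b$ and put $V:=b(n+1)^{n-1}$.

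Let $\Gamma\not\subseteq\Sigma$ be a curve. Choose coordinates as in Lemma~\ref{lem:exponent} at a smooth point of $\Gamma$ outside $\Sigma$, and a monomial order refining the degree. For large $m$ the bundle $\calM^m$ separates $\lfloor bm\rfloor$-jets there. So $\Delta(\calM)$ contains the simplex with vertices $0,(n+1)e_1,\dots,(n+1)e_{n-1},be_n$, where the $e_i$ are the unit vectors. By Lemma~\ref{lem:exponent}(ii), $\Gamma$ is $V$-admissible.

Let $Z$ have length two, and take $T$ from Proposition~\ref{prop:criterion}. Every curve in $T$ lies in $\Sigma$. Hence $T$ is the disjoint union of a finite scheme and a scheme supported in $\Sigma$. By hypothesis the sections of $\omega_X\otimes\calM$ on $T$ separate $Z$, and they extend to $X$. As $Z$ was arbitrary, $\omega_X\otimes\calM$ is very ample.

For the last assertion, take $\calM=\calL_1\otimes\dots\otimes\calL_k$. By superadditivity the closed set $\Sigma$ is countable, hence finite. Every line bundle on a finite scheme is very ample.
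\end{proof}

\section{Proof of Theorem~\ref{thm:bundles}}

Let $\pi:X=\PP_S(\calE)\to S$ be the projection. Write $\calL_i=\calO_X(a_i)\otimes\pi^*\calB_i$ and $\calM=\calO_X(a)\otimes\pi^*\calB$, so that $a\geq k\geq n+2$. Let $f$ be a nonconstant morphism from a smooth projective curve to $S$, and let $\calU$ be a nonzero quotient bundle of $f^*\calE$. The pullback of $\calL_i$ to $\PP(f^*\calE)$ is ample, so $a_i\mu_{\min}(f^*\calE)+\deg f^*\calB_i>0$ \cite[\S5]{But94}. Thus $a_i\deg\calU+\rank(\calU)\deg f^*\calB_i$ is a positive integer. Summing over $i$ gives
\begin{equation}\label{eq:integrality}
a\deg\calU+\rank(\calU)\deg f^*\calB\geq n+2.
\end{equation}

\subsection{Jets over a Curve}

The next proof uses the familiar device of clearing a parabolic weight on a Galois cover.

\begin{lemma}\label{lem:jets}
Let $\calE$ be a bundle of rank $r$ and $\calB'$ a line bundle on a smooth projective curve $C$ of genus $g$. At a point $p\in C$, fix a coordinate $z$, a frame of $\calB'$, and an analytic frame $f_0,\dots,f_{r-1}$ of $\calE$. Put $u_j=f_j/f_0$. Let $N,w$ be positive integers such that
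\[
N\deg\calU+(\deg\calB'-2g)\rank\calU\geq w
\]
for every nonzero quotient bundle $\calU$ of $\calE$. Then a global section $\sum c_{i\beta}z^iu^\beta f_0^N$ of $\Sym^N\calE\otimes\calB'$ can have arbitrarily prescribed coefficients $c_{i\beta}$ in the range $i/w+|\beta|/N<1$.
\end{lemma}

\begin{proof}
Let $\calF\subseteq\Sym^N\calE$ be the subsheaf on which these coefficients vanish. It suffices to show that $H^1(C,\calF\otimes\calB')=0$.

Choose a Galois cover $\phi:C'\to C$ whose ramification index over $p$ is divisible by $N$, and put $D=\frac wN\phi^*p$. Let $\calE'\subseteq\phi^*\calE$ be spanned by $\calO(-D)f_0,f_1,\dots,f_{r-1}$ over $p$, and equal to $\phi^*\calE$ elsewhere. This subsheaf is Galois invariant, and hence so is its Harder--Narasimhan filtration. The last quotient of that filtration is therefore a subsheaf of colength at most $\deg D$ in $\phi^*\calU$, for some quotient bundle $\calU$ of $\calE$. It follows that
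\[
\frac{\mu_{\min}(\Sym^N\calE')}{\deg\phi}\geq\frac{N\deg\calU-w}{\rank\calU}\geq2g-\deg\calB'.
\]
Over $p$, the sheaf $\Sym^N\calE'$ is spanned by the elements $z^{w(N-|\beta|)/N}u^\beta f_0^N$. Rounding the exponents of $z$ up gives generators of $\phi^*\calF$. So $\phi^*\calF$ contains $(\Sym^N\calE')(-\phi^*p)$ with finite colength, and $\mu_{\min}(\calF\otimes\calB')\geq2g-1$. Serre duality gives the vanishing.
\end{proof}

\subsection{Two Numerical Estimates}

In this subsection $r\geq2$ and $n=r+1$. Put $\kappa:=4.29$ if $r\leq5$ and $\kappa:=4.47$ if $r\geq6$. Let $\Theta$ be the simplex $\{u\in\RR_{\geq0}^{r-1}:|u|\leq1\}$.

\begin{lemma}\label{lem:onevariable}
There is a number $\alpha$, depending only on $r$, with $(r+1)r^r\alpha>(n+1)^n$ and the following property. Let $\ell\geq0$ be concave on $[0,\tau)$ and zero on $[\tau,\infty)$, with $\ell(0)>0$ and $\int_0^\infty\ell\geq(r+3)^2/(2r)$. Put
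\[
F:=\max\bigl\{\ell,\ \kappa\min\{1,\ell/\ell(0)\}\bigr\}.
\]
Then for some $t_1$ we have $\int_0^{t_1}F\,dt=\alpha$ and $\int_0^{t_1}tF\,dt\leq\alpha$.
\end{lemma}

\begin{proof}
Let $w=(r+3)^2/(r\kappa)$ and $\varphi(t)=\kappa\max\{0,1-t/w\}$, so that $\int_0^\infty\varphi=(r+3)^2/(2r)\leq\int_0^\infty F$. The function $G=\max\{1,\kappa/\ell(0)\}\,\ell$ is concave on $[0,\tau)$, with $G(0)\geq\kappa$ and $\min\{G,\kappa\}\leq F\leq G$. If $F(t_0)<\varphi(t_0)$, then $G(t_0)<\varphi(t_0)$, and concavity gives $F\leq G\leq\varphi$ on $[t_0,\infty)$. Comparing total integrals, we get $\int_0^tF\geq\int_0^t\varphi$ for all $t$.

It therefore suffices to find a density $0\leq\psi\leq\varphi$, with mean at most $1$, whose mass $\alpha$ exceeds
\[
\alpha_r:=\frac{(r+2)^{r+1}}{(r+1)r^r}.
\]
For $r=2,3,4,5$ we have $w\leq3$, so we may take $\psi=\varphi$. Its masses are $6.25$, $6$, $6.125$, $6.4$, while $\alpha_r$ is less than $5.34$, $5.79$, $6.08$, $6.28$, respectively.

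For $r\geq6$ we have $w\geq3$, and we take
\[
\psi(t)=\frac{3\kappa}{w}\max\{0,1-t/3\}+\kappa\Bigl(1-\frac3w\Bigr)\mathbf 1_{[0,2]}(t).
\]
This has mean $1$ and mass $\alpha=2\kappa-3\kappa/(2w)>8.94-30r/(r+3)^2$. We have $(r+3)^2/r>n+5+9/n$, and
\[
(1.34+7.6/n)(n+5+9/n)>14.3+1.34n+50/n\geq14.3+2\sqrt{67}>30.
\]
Hence $\alpha>7.6-7.6/n$. On the other hand, $(1+2/r)^{r+1}$ decreases in $r$ and is less than $7.6$ at $r=4$. So $\alpha_r<7.6-7.6/n$.
\end{proof}

We denote points of $\RR^n=\RR\times\RR^{r-1}\times\RR$ by $(t,u,z)$, and the coordinates of a barycentre by bars.

\begin{lemma}\label{lem:convex}
There is an absolute constant $c$ with the following property. Let $a\geq n+2$, and let $\Delta\subseteq\RR_{\geq0}\times a\Theta\times\RR_{\geq0}$ be a convex body containing $\{0\}\times a\Theta\times\{0\}$ and $(0,0,n+2)$. If $\Vol(\Delta)\geq ca^n$, then $\Delta$ contains a Jordan measurable set $\Omega$ with $\bar t\leq1$, all $\bar u_j\leq1$, and $\Vol(\Omega)\geq2.85\,n^n$.
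\end{lemma}

\begin{proof}
Write $\EE$ and $\Pr$ for mean and probability with respect to the uniform measure on a convex body. We use three facts.
\begin{enumerate}
\item[(a)] A nonnegative concave function $f$ on a convex body in $\RR^q$ satisfies $\EE f\geq(\max f)/(q+1)$, and also Berwald's inequality $\EE f^2\leq2(\EE f)^2$ \cite{Ber47}.
\item[(b)] Such a function satisfies $\Pr(f<s)\leq s/\EE f$. Indeed, $h(s)=\Pr(f\geq s)$ is log-concave by Brunn--Minkowski, with $h(0)=1$. So $\EE f\leq s+\int_s^\infty h(s)^{x/s}\,dx\leq s/(1-h(s))$.
\item[(c)] Suppose that a convex body $K$ lies over $\Theta$ and contains $\Theta$, embedded with the other coordinates equal to zero. Let $0<\lambda\leq\lambda_j\leq1$. The map multiplying each $u_j$ by $\lambda_j$ and the other coordinates by $\lambda$ sends $K$ into $\lambda K+(1-\lambda)\Theta\subseteq K$.
\end{enumerate}
Put $P=a^{-1}\Delta$. Its projection to the $(t,u)$-space is $\Pi=\{u\in\Theta,\ 0\leq t\leq\tau(u)\}$ for a concave function $\tau$. Let $W:=\Vol(\Pi)=r\,\EE\tau$. We compare $W$ with an absolute constant $W_0\geq1$, chosen in the first case.

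\emph{Case 1: $W\geq W_0$.} Let $\Pi_1$ be the intersection of $\Pi$ with the unit simplex $\{t+|u|\leq1\}$, and write $\Vol(\Pi_1)=1-\eta$. By (b),
\[
\eta\leq r\int_0^1\min\{\Pr(\tau<s),(1-s)^{r-1}\}\,ds\leq\int_0^\infty\min\{x/W_0,e^{1-x}\}\,dx.
\]
The last integral does not depend on $n$ and tends to $0$ as $W_0\to\infty$.

By (a), the barycentre of $\Pi_1$ has $\bar u_j=(1+\eta_j)/n$ with $\eta_j\geq0$. On the unit simplex, $1-|u|$ has mean $2/n$ and second moment at most $6/n^2$. By Cauchy--Schwarz, its mean on $\Pi_1$ is at least $(2-\sqrt{6\eta})/n$. This says that $\sum\eta_j\leq\sqrt{6\eta}$. Also $\bar t\leq1/(n(1-\eta))$. Apply (c) with $\lambda_j=1/(1+\eta_j)$ and $\lambda=(1-\eta)/(1+\sqrt{6\eta})$. We obtain a convex body $G\subseteq\Pi$ containing $0$, whose barycentre has all coordinates at most $1/n$, with
\[
\Vol(G)\geq(1-\eta)^2e^{-2\sqrt{6\eta}}.
\]
Fix $W_0$ so large that this is at least $0.95$.

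Put $\gamma(x)=\inf\{s\geq0:x\in sG\}$. The length of the fibres of $\Delta\to a\Pi$ is concave and is at least $n+2$ at the origin. Since $(n+2)G\subseteq a\Pi$, it is at least $n+2-\gamma$ on $nG$. Let $\Omega$ consist of the bottom segments of length $n+2-\gamma$ in the fibres over $nG$. The mean of $\gamma$ on $nG$ is $n-1$, so $\Vol(\Omega)=3n^n\Vol(G)\geq2.85\,n^n$. Weighting by a decreasing function of $\gamma$ multiplies the barycentre of $nG$ by a scalar at most $1$. Hence $\bar t,\bar u_j\leq1$ on $\Omega$.

\emph{Case 2: $W<W_0$.} Let $\ell$ be the length of the fibres of $P\to\Pi$. By Cauchy--Schwarz and (a), the barycentre of $P$ satisfies
\[
\bar t=\frac{\EE_\Pi(t\ell)}{\EE_\Pi\ell}\leq2\,\EE_\Pi t=\frac{\EE\tau^2}{\EE\tau}\leq2\,\EE\tau\leq\frac{2W_0}{r}.
\]
By (a) again, $\bar u_j=(1+\eta_j)/(n+1)$ with $\eta_j\geq0$, and $|\bar u|\leq1$ gives $\sum\eta_j\leq3$. Apply (c) to $P$ with $\lambda_j=1/(1+\eta_j)$ and $\lambda=1/(4W_0)$, and dilate the image by $n+1$. The result is a set $\Omega\subseteq\Delta$ with
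\[
\bar u_j=1,\qquad\bar t\leq\frac{r+2}{2r}\leq1,\qquad\Vol(\Omega)\geq\frac{c\,(n+1)^n}{16e^3W_0^2}.
\]
So $c=48e^3W_0^2$ works.
\end{proof}

\subsection{Proof of the Theorem}\label{ss:proof2}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Suppose first that $S$ is a curve of genus $g$. For large $m$, Lemma~\ref{lem:jets} applies to $\calL_i^m$ at any point, with $N=ma_i$ and $w=m-2gr$. As $w\leq N$, this bundle separates jets of order $w-1$. So $\eps(\calL_i;x)\geq1$ for every $x$, and Theorem~\ref{thm:main} applies. From now on $S$ is a surface, and $n=r+1$.

\emph{Step 1: reduction to curves not contracted by $\pi$.} It suffices to find one $V>(n+1)^n$ for which all such curves are $V$-admissible. Indeed, the scheme $T$ of Proposition~\ref{prop:criterion} then has finite image in $S$, contained in an affine open set $U$. Since $a-r\geq3$, the bundle $\omega_X\otimes\calM$ is very ample on $\pi^{-1}(U)$. So its sections on $T$ separate $Z$, and they extend to $X$.

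Fix a curve $\Gamma$ such that $C:=\pi(\Gamma)$ is a curve, and put $Y=\pi^{-1}(C)$. At a general point $y\in\Gamma$ the map $\Gamma\to C$ is an \'etale map of smooth curves. Choose coordinates $t,z$ on $S$ at $\pi(y)$ with $C=\{t=0\}$. Choose an analytic frame of $\calE$ whose fibre coordinates $u=(u_1,\dots,u_{r-1})$ satisfy $\Gamma=\{t=u=0\}$ near $y$.

Let $\widetilde C$ be the normalization of $C$, with conductor divisor $\mathfrak c$. We will use the following lifting property. If $\calN=\calO_X(N)\otimes\pi^*\calB''$, with $N\geq0$, satisfies $H^1(X,\calN(-Y))=0$, then every element of
\begin{equation}\label{eq:lifting}
H^0\bigl(\widetilde C,(\Sym^N\calE\otimes\calB'')|_{\widetilde C}(-\mathfrak c)\bigr)\subseteq H^0(Y,\calN|_Y)
\end{equation}
extends to $X$.

\emph{Step 2: case (ii).} Order the monomials $t^ju^\beta z^i$ first by $j$, then by $i/(n+2)+|\beta|/a$, and then lexicographically. Every exponent is the leading exponent of a rational function, since analytic functions on $Y$ can be approximated to any order by regular ones. Sections of $\calM^m$ have degree at most $am$ in $u$, so $\Delta(\calM)$ lies over $a\Theta$. For large $m$, by \eqref{eq:integrality}, Lemma~\ref{lem:jets} applies to the space \eqref{eq:lifting} for $\calN=\calM^m$, with $w=(n+2)m-O(1)$. Hence $\Delta(\calM)$ contains the simplex
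\[
\{(0,u,z)\in\RR_{\geq0}^n:z/(n+2)+|u|/a\leq1\}.
\]
Lemmas~\ref{lem:convex} and~\ref{lem:exponent}(ii) show that $\Gamma$ is $V$-admissible for $V=2.85\,n^n>en^n>(n+1)^n$.

\emph{Step 3: the numerical data in case (i).} Let $\calQ$ be a minimal quotient, of rank $h$. Put $\delta=c_1(\calQ)/h$ and $\xi=c_1(\calO_X(1))-\pi^*\delta$. The $\QQ$-twisted bundle $\calE\langle-\delta\rangle$ is nef, so $\xi$ is nef. Its quotient $\calQ\langle-\delta\rangle$ is nef with $c_1=0$. Nef $\QQ$-twisted bundles on a surface satisfy $0\leq c_2\leq c_1^2$ \cite[Chapter 8]{Laz}. Thus $c_2(\calQ)=\binom h2\delta^2$, and $h\delta^2=c_1(\calQ)^2-2c_2(\calQ)$ is an integer.

We have $c_1(\calL_i)=a_i\xi+\pi^*B_i$ with $B_i=a_i\delta+c_1(\calB_i)$. The class $B_i$ is ample, being a positive multiple of the determinant of the ample $\QQ$-twisted bundle $\calQ\langle c_1(\calB_i)/a_i\rangle$. Expanding shows that $hB_i^2$ is an integer, so $B_i^2\geq1/r$. By the Hodge index theorem, $B:=\sum B_i$ satisfies $B^2\geq(r+3)^2/r$.

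Let $\tau=\sup\{s:B-sC\text{ is big}\}$. For $0\leq s<\tau$, let $\ell(s)$ be the degree on $C$ of the positive part in the Zariski decomposition of $B-sC$. These numbers are the lengths of the vertical slices of an Okounkov body of $B$ \cite[Theorem 6.4]{LM09}. So $\ell$ is concave and positive on $[0,\tau)$, with $\ell(0)=B\cdot C$ and $\int_0^\tau\ell=B^2/2$. Let $F$, $\alpha$, and $t_1$ be given by Lemma~\ref{lem:onevariable}.

\emph{Step 4: sections with a given order along $Y$.} Let $W_{m,j}$ be the space of power series $(g/t^j)|_Y$ in $(u,z)$, for $g\in H^0(X,\calM^m(-jY))$. Let $0<s_0<\tau$ and $0<f<F(s_0)$. We claim that there are a neighbourhood $J$ of $s_0$, a monomial order in $(u,z)$, and a polytope $\Omega\subseteq\RR^r_{\geq0}$ such that:
\begin{itemize}
\item $\Omega$ has Lebesgue measure $fr^{r-1}/(r-1)!$, and every coordinate of $\bar u$ is at most $1$;
\item for general $y$, for large and divisible $m$, and for $j/m\in J$, every lattice point of $m\Omega$ is the leading exponent of an element of $W_{m,j}$.
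\end{itemize}

Choose $0<\ell'<\ell(s_0)$ with $f<\max\{\ell',\kappa\min\{1,\ell'/\ell(0)\}\}$. The positive part of $B-s_0C$ is nef and big and has positive degree on $C$. So there are an effective $\QQ$-divisor $D$ not containing $C$ and a compact neighbourhood $J$ of $s_0$ such that $B-sC-D$ is ample, of degree greater than $\ell'$ on $C$, for all $s\in J$. We take $\pi(y)$ outside $D$. The classes of the line bundles
\[
\calN=\calM^m\otimes\pi^*\calO_S(-jC-mD),\qquad j/m\in J,
\]
divided by $m$, lie in a compact subset of the ample cone of $X$. Kodaira vanishing gives $H^1(X,\calN(-Y))=0$ for all these $j$ once $m$ is large. Therefore $W_{m,j}$ contains the space \eqref{eq:lifting}, up to multiplication by a unit at $y$.

Write that space as $H^0(\widetilde C,\Sym^{am}\calE\otimes\calB')$. For a nonzero quotient bundle $\calU$ of $\calE|_{\widetilde C}$, put $d(\calU)=a(\deg\calU-\rank(\calU)\,\delta\cdot C)\geq0$. Then, uniformly in $\calU$ and $j$,
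\begin{equation}\label{eq:slice}
am\deg\calU+\rank(\calU)\deg\calB'\geq m\bigl(d(\calU)+\ell'\rank\calU\bigr)-O(1).
\end{equation}

Suppose that $f<\ell'$. By \eqref{eq:slice}, $\Sym^{am}\calE\otimes\calB'$ has minimal slope at least $m\ell'-O(1)$. So its sections can be prescribed arbitrarily modulo $z^{\lfloor mf\rfloor+1}$. We order monomials first by their degree in $z$ and take $\Omega=r\Theta\times[0,f]$.

Otherwise, choose a rational $\theta$ with $f/\kappa<\theta<\min\{1,\ell'/\ell(0)\}$. Inequality \eqref{eq:integrality} says that $d(\calU)+\ell(0)\rank\calU\geq r+3$. Together with \eqref{eq:slice}, this shows that Lemma~\ref{lem:jets} applies with $w=\theta(r+3)m$. Order monomials $u^\beta z^i$ first by $i/(\theta(r+3))+|\beta|/a$. Since $a\geq r+3$, all lattice points with $i<\theta((r+3)m-|\beta|)$ are leading exponents. Put $b=r+\frac15$ and
\[
\Omega=\{(u,z):u\in b\Theta,\ 0\leq z\leq\theta'(r+3-|u|)\},
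\]
with $\theta'$ to be chosen. Integration over the simplex shows that each coordinate of $\bar u$ equals
\[
\frac{(r+3)b/r-b^2/(r+1)}{r+3-(r-1)b/r}.
\]
This is less than $1$, as the denominator minus the numerator is $\frac{16}{25(r+1)}-\frac{2}{5r}>0$. The measure of $\Omega$ is $\theta'\kappa'r^{r-1}/(r-1)!$, where, with $x=\frac{r-1}{5r}$,
\[
\kappa'=\Bigl(1+\frac1{5r}\Bigr)^{r-1}(4-x)\geq(1+x)(4-x)\geq\kappa.
\]
Taking $\theta'=f/\kappa'<\theta$ proves the claim.

\emph{Step 5: conclusion in case (i).} Fix $\eta>0$ and a valuation $v$ whose centre contains $\Gamma$. The function $F$ is bounded and continuous on $(0,\tau)$. By compactness we can approximate $F\mathbf 1_{[0,t_1]}$ arbitrarily well in $L^1$ by a step function $f$, supported on finitely many disjoint subintervals of $(0,\tau)$, on each of which Step 4 applies. By Lemma~\ref{lem:onevariable}, we can arrange that
\[
(r+1)r^r\int f\,ds>V-\eta,\qquad\int sf\,ds<(1+\eta)\int f\,ds,
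\]
where $V:=(r+1)r^r\alpha>(n+1)^n$. Choose $y$ general for all these intervals.

Filter $H^0(X,\calM^m)$ by the order $j$ along $Y$, and refine each graded piece $W_{m,j}$ by the monomial order that Step 4 assigns to it, if any. Take a basis adapted to this filtration and to $v$. For each $j$, select the members of order $j$ whose leading exponent lies in the corresponding polytope $m\Omega$. Let $R_j$ be their number and $g_j$ their product, and put $R=\sum R_j$ and $g=\prod g_j$. For large and divisible $m$, the two inequalities above give
\[
R\geq(V-\eta)m^n/n!,\qquad\ord_Y(g)=\sum_j jR_j\leq(1+\eta)mR.
\]
Lemma~\ref{lem:exponent}(i), applied on the smooth locus of $Y$ separately for each $j$, gives
\[
\Arn_\Gamma\bigl((g_j/t^{jR_j})|_Y\bigr)\leq(1+\eta)mR_j.
\]
By subadditivity and \eqref{eq:adjunction}, $\Arn_\Gamma(g)\leq(1+\eta)mR$. So the mean value of $v$ on the selected members is at most $(1+\eta)mA(v)$. Thus $\Gamma$ is $V$-admissible. As $V$ depends only on $r$, Step 1 completes the proof.
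\end{proof}

\end{document}
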